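\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float,algorithm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\AT}{\textsc{AboveThreshold}}
\newcommand{\Cover}{\textsc{Cover}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Near-Optimal Additive Error for Private Clustering\\ Under Continual Observation}
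\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means and $k$-median for a dataset in $\R^d$ that changes by insertions and deletions, when the whole sequence of solutions must be differentially private. We give a $(1+\alpha)$-approximation whose additive error is, up to polylogarithmic factors, $kd/\eps$ under pure privacy and $k\sqrt d/\eps$ under approximate privacy. This matches the lower bounds for static datasets, while earlier algorithms had error $k^{O_\alpha(1)}$. The running time is exponential in $k$. In polynomial time, we obtain the same additive error with a constant approximation ratio. We also turn any non-private $w$-approximation into a private polynomial-time $(1+\alpha)w$-approximation, with an extra additive term $k^4/\eps$, or $k^3/\eps$ under approximate privacy.
\end{abstract}

\section{Introduction}
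Organisations that hold personal data rarely analyse it only once. Records come and go, and results are published again after each change. Differential privacy under continual observation~\cite{DNPR10} protects individuals in this situation, by requiring the entire sequence of outputs to be nearly insensitive to any one record.

Dupr\'e la Tour, Henzinger and Saulpic~\cite{DHS23} showed that clustering is possible in this model. For $k$-means, their ratio is $(1+\alpha)w^*$, where $w^*$ is the best non-private ratio. Their additive error is $k^{O_\alpha(1)}d^2\log^4(n)\log^{3.001}(T)/\eps$, for $T$ updates and at most $n$ points. The exponent of $k$ grows at least like $1/\alpha^2$, whereas the known lower bounds are linear in $k$. This raises the following question.

\begin{center}
\fbox{Can a near-optimal clustering be maintained privately with additive error linear in $k$?}
\end{center}

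\subsection{Our Results.}
At each of $T$ time steps, a point of the unit ball of $\R^d$ may be inserted or deleted, and the algorithm outputs $k$ centers. Their cost is the sum, over the current points, of the $z$-th power of the distance to the nearest center. All our results hold for both $k$-median ($z=1$) and $k$-means ($z=2$). We write $\opt_t$ for the optimal cost at time $t$. For a ball of radius $\Lambda$, the additive errors are multiplied by $\Lambda^z$.

The notation $\tO$ hides a factor $(\log(n)/\alpha)^{O(1)}$, and \emph{polynomial time} means total time $(Td)^{O_\alpha(1)}$. Let
\[
\calE=\begin{cases}
\tO\big(k\,(d+\log T)\log^2(T)/\eps\big)&\text{for $\eps$-differential privacy,}\\[2pt]
\tO\big(k\,(\sqrt d+\log T)\log^{3/2}(T)\sqrt{\log(1/\delta)}/\eps\big)&\text{for $(\eps,\delta)$-differential privacy.}
\end{cases}
\]
Each theorem below holds for both notions of privacy. Its cost bound holds with probability at least $1-1/T$, for all time steps simultaneously.

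\begin{theorem}\label{thm:main}
For any $\alpha\in(0,1)$, there is an algorithm, private under continual observation, whose solution at time $t$ has cost at most
\[(1+\alpha)\opt_t+\calE .\]
Its running time is $\exp\big((k\log(n)/\alpha)^{O(1)}\big)\cdot(Td)^{O_\alpha(1)}$.
\end{theorem}

The error is optimal up to polylogarithmic factors. Indeed, for static data, constant ratio and $d$ large compared with $\log k$, pure privacy requires error $\Omega(kd/\eps)$ (see the discussion in~\cite{DHS23}). For $\eps=1$ and polynomially small $\delta$, the error must be $k\sqrt d$ up to logarithmic factors~\cite{PTU24}. The algorithm in fact maintains a private coreset, so it also estimates the cost of its solution and solves the problem for every $k'\le k$.

\paragraph*{Polynomial time.}
The ratio $1+\alpha$ cannot be expected in polynomial time, because $k$-means is APX-hard~\cite{ACKS15} and duplicating the points makes $\calE$ negligible. We can, however, match any non-private algorithm, with an exponent of $k$ that does not depend on $\alpha$.

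\begin{theorem}\label{thm:bb}
Suppose that the non-private Euclidean problem has a polynomial-time $w$-approximation, for a constant $w$. For any $\alpha\in(0,1)$, there is a polynomial-time algorithm, private under continual observation, whose solution at time $t$ has cost at most
\[(1+\alpha)\,w\cdot\opt_t+\calE+\frac{(\log(T)/\alpha)^{O(1)}}{\eps}\cdot
\begin{cases}k^4&\text{for $\eps$-differential privacy,}\\ k^3\sqrt{\log(1/\delta)}&\text{for $(\eps,\delta)$-differential privacy.}\end{cases}\]
\end{theorem}

To our knowledge, an exponent independent of $\alpha$ is new even for static data. For $k$-median, the theorem removes the factor $2$ lost in~\cite{DHS23,DHS24} and holds at all times simultaneously. Both points were left open in~\cite{DHS23}.

When $\log T\ge(k\log(n)/\alpha)^c$ for a suitable constant $c$, Theorem~\ref{thm:main} itself runs in polynomial time. Using Theorem~\ref{thm:bb} only in the other case gives, under pure privacy, ratio $(1+\alpha)w^*$ and error $\calE+\tO(k^{O(1)})/\eps$ with an absolute exponent. This improves the bound of~\cite{DHS23} in each of $k$, $d$ and $T$, at the price of a higher power of $\log n$. For a constant ratio, no extra term is needed.

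\begin{theorem}\label{thm:const}
There is a polynomial-time algorithm, private under continual observation, whose solution at time $t$ has cost at most $O(1)\cdot\opt_t+\calE$, where $\alpha$ is an absolute constant.
\end{theorem}

We do not achieve polynomial time, ratio $(1+\alpha)w^*$ and error linear in $k$ all at once.

\subsection{Previous Works and Their Limits.}
Table~\ref{tab} lists the known bounds. The best result that handles deletions is~\cite{DHS24}. Its error for approximate privacy grows like $\log^{3/2}T$, so our term $k\log^{5/2}T$ is larger when $\log T$ exceeds $k^{O_\alpha(1)}$. The recent framework of~\cite{GTZ26} releases the optimal cost rather than centers.

\begin{table}[H]
\centering\small
\caption{Private clustering under continual observation, omitting $1/\eps$ and polylogarithmic factors. (*) marks $(\eps,\delta)$-privacy. The first two ratios double for $k$-median. The running time of~\cite{DHS24} and the row for~\cite{EMZ23} are as reported in~\cite{C26}.}\label{tab}
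\begin{tabular}{|l|c|c|c|c|}
\hline
&Deletions&Ratio&Additive error&Time\\\hline
Dupr\'e la Tour et al.~\cite{DHS23}&yes&$(1+\alpha)w^*$&$k^{O_\alpha(1)}d^2$&--\\
Dupr\'e la Tour et al.~\cite{DHS24}&yes&$(1+\alpha)w^*$&$k^{O_\alpha(1)}+k\sqrt d$ (*)&$n^{O(\log k)}$\\
Epasto et al.~\cite{EMZ23}&no&$O(1)$&$k^{2.5}d^{3.51}$ (*)&poly.\\
Cohen et al.~\cite{C26}&no&$O(1)$&$k^3d$,\ \ $k^{2.5}\sqrt d$ (*)&poly.\\\hline
Theorem~\ref{thm:main}&yes&$1+\alpha$&$kd$,\ \ $k\sqrt d$ (*)&exp.\ in $k$\\
Theorem~\ref{thm:bb}&yes&$(1+\alpha)w^*$&$kd+k^4$,\ \ $k\sqrt d+k^3$ (*)&poly.\\
Theorem~\ref{thm:const}&yes&$O(1)$&$kd$,\ \ $k\sqrt d$ (*)&poly.\\\hline
\end{tabular}
\end{table}

For static data, polynomial-time algorithms achieve either ratio $(1+\alpha)w^*$ with error $k^{O_\alpha(1)}+k\sqrt d$~\cite{GKM20}, or a constant ratio with error $k\sqrt d$~\cite{CNX21,DHS24}. The private coresets of Feldman et al.~\cite{FFKN09} can be made to have error about $kd$, in time exponential in $k$ and $d$ (see~\cite{G26}). Two obstacles separate these results from ours.

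(1) Static algorithms with small error select centers adaptively, and cannot be rerun after each update. With deletions, the optimal cost may rise and fall arbitrarily often, so rerunning them only when it changes does not help. This is why~\cite{DHS23,DHS24} use histograms on fixed cells.

(2) To use a non-private algorithm as a black box, earlier work gives it a noisy histogram in dimension about $\log(k)/\alpha^2$, and pays for each of $k^{O_\alpha(1)}$ relevant cells. General reductions do not apply here: they need an exact optimization oracle~\cite{NRW19}, or release only a number~\cite{BGMZ23}.

\subsection*{Our Techniques.}
For (1), we write the dataset as a union of $O(\log T)$ blocks, each of which only loses points. This follows the logarithmic method~\cite{BS80}; Qiu and Yi~\cite{QY22} used a related decomposition to answer linear queries privately. Within a block the cost is monotone, so the sparse vector technique applies as in~\cite{DNPR10,FHO21}, and few recomputations suffice.

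Each recomputation uses private maximum coverage, as in~\cite{JNN21,CNX21}, for two purposes. It first finds $\tO(k)$ anchors, which divide the points into rings as in~\cite{Chen09}. It then learns a dictionary of directions, so that every point can be replaced by a short combination of them plus one extra coordinate. This is a private counterpart of the dimension reductions of~\cite{SW18,CSS23}. The universe now has polynomial size, and only its logarithm enters the error. Selecting a small synthetic dataset with the exponential mechanism, as in~\cite{BLR08,FFKN09}, gives Theorem~\ref{thm:main}.

For (2), we observe that the black box succeeds on a small random sample of the data. It is therefore enough to produce synthetic samples on which it behaves in the same way. We learn them by a variant of private multiplicative weights~\cite{HR10}. Whenever the black box tells synthetic and real samples apart, a hybrid argument yields an update direction. This direction depends on the data, so we keep the weights hidden and publish only samples.

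\subsection*{Organization of the paper}
Section~\ref{sec:blocks} reduces the problem to streams of deletions. Sections~\ref{sec:const}, \ref{sec:core} and~\ref{sec:bb} prove Theorems~\ref{thm:const}, \ref{thm:main} and~\ref{thm:bb}, each building on the previous one. The longer proofs are in the appendix.

\section{Preliminaries}
Let $\B$ be the unit ball of $\R^d$. Datasets are multisets, viewed as functions from $\B$ to the non-negative integers. The dataset at time $t$ is $P_t$, with $P_0=0$ and $|P_t|\le n\le T$. We put $\cost(P,C)=\sum_{p\in P}\dist(p,C)^z$, and similarly for weighted sets. A \emph{solution} is a set of at most $k$ points of $2\B$, and $\opt(P)$ is the least cost of a solution. We identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$. For a distribution $\nu$ and a function $h$, we write $\nu(h)$ for the expectation.

\paragraph{Assumptions.}
The stream is fixed in advance, $n$ and $T$ are known, $\eps\le1$ and $\delta\le1/2$. Running times are in the real-number model. We assume that $k$, $1/\alpha$, $1/\eps$, $\log T$ and $\sqrt{\log(1/\delta)}$ (if $\delta>0$) are at most $n$, since otherwise the theorems are trivial. We take $\alpha$ below a small constant, prove the bounds with $O(\alpha)$ in place of $\alpha$, and set
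\[\eta=\alpha^2,\qquad L=\lfloor\log_2T\rfloor+1.\]
\emph{With high probability} (w.h.p.) means with probability $1-T^{-c}$, for a constant $c$ as large as we wish. We use $T^{O(1)}$ such events and take a union bound over all of them.

\subsection{Differential Privacy}
Two streams are \emph{neighboring} if, for some point $x$, one dataset has one more copy of $x$ than the other during an interval of time, and they agree otherwise. This covers an extra insertion, with or without a later deletion, as well as an extra deletion. An algorithm $\mathcal M$ is $(\eps,\delta)$-differentially private (DP) if $\Pr[\mathcal M(\sigma)\in X]\le e^\eps\Pr[\mathcal M(\sigma')\in X]+\delta$ for all neighboring $\sigma,\sigma'$ and all sets $X$ of output sequences. The \emph{pure} case is $\delta=0$.

To treat both cases together, \emph{$\eps_0$-private} means $\eps_0$-DP in the pure case and $(\eps_0^2/2)$-zero-concentrated DP in the approximate case. By~\cite{BS16}, an $\eps_0$-DP mechanism is $\eps_0$-private in both senses. An adaptive composition of $j$ such mechanisms is $j\eps_0$-private, and even $\sqrt j\eps_0$-private in the approximate case. In that case, $\eps_0$-private implies $(\eps_0^2/2+\eps_0\sqrt{2\ln(1/\delta)},\delta)$-DP. We set
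\[(D,\ \eps_1)=\Big(d+\log T,\ \frac{\eps}{4L}\Big)\qquad\text{or}\qquad\Big(\sqrt d+\log T,\ \frac{\eps}{10\sqrt{L\ln(2/\delta)}}\Big)\]
in the pure and approximate case respectively. Then $2L$ mechanisms that are $\eps_1$-private compose to $(\eps/2,\delta/2)$-DP, and $\calE=\tO(LkD/\eps_1)$.

We use three standard $\eps_0$-private mechanisms~\cite{DR14,HT10}, whose guarantees hold w.h.p.
\begin{itemize}
\item A vector of $\R^{d+1}$ with $\ell_2$-sensitivity $O(1)$ can be released with $\ell_2$-error $O(D/\eps_0)$. The noise has density proportional to $e^{-\Theta(\eps_0)\|v\|}$, or is Gaussian.
\item The exponential mechanism optimizes a score of sensitivity $\gamma$ over a finite set $F$, up to $O(\gamma\log(|F|T)/\eps_0)$.
\item \AT{} reads $T^{O(1)}$ queries of sensitivity $\gamma$, and \emph{passes} them until it \emph{fires} and stops. Given a threshold $\lambda$, it fires only on a value at least $\lambda$, and passes only values at most $\lambda+O(\gamma\log(T)/\eps_0)$. It is $\eps_0$-DP. By symmetry, it can also wait for a value to fall to $\lambda$.
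\end{itemize}

\section{Reducing to Streams of Deletions}\label{sec:blocks}
For $v\in\{1,\dots,T\}$, let $2^\ell$ be the largest power of two dividing $v$, and let $v^-=v-2^\ell$. \emph{Block} $v$ has level $\ell$ and is \emph{active} at the times $v\le t<v+2^\ell$. Its content is
\[Q_v(t)=\Big(\min_{v\le s\le t}P_s-\min_{v^-\le s\le v}P_s\Big)_+,\]
where all operations are pointwise. These are the surviving points inserted during $(v^-,v]$, if each deletion removes the most recent copy. Blocks with smaller $v$ are \emph{older}.

\begin{lemma}\label{lem:blocks}
At most $L$ blocks are active at any time $t$, and their contents sum to $P_t$. Each $Q_v(t)$ is non-increasing in $t$, and the set of older active blocks does not change while $v$ is active. For neighboring streams, at most $2L$ blocks differ, and at each time they differ by at most one copy of the point $x$.
\end{lemma}
\begin{proof}
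The blocks active at time $t$ are the positive terms of $t,t^-,(t^-)^-,\dots$, which gives the claims on their number and on older blocks. Let $M_{u,t}=\min_{u\le s\le t}P_s$. Since $M_{v^-,t}=\min(M_{v^-,v},M_{v,t})$, we have $Q_v(t)=M_{v,t}-M_{v^-,t}$. The sum over the active blocks telescopes to $M_{t,t}-M_{0,t}=P_t$. Monotonicity is clear from the definition.

Adding a copy of $x$ during an interval raises each of the two minima by zero or one copy of $x$. If the difference between the streams is constant on $[v^-,v+2^\ell)$, the two changes cancel. These windows are disjoint for the blocks of one level, so at most two blocks per level differ.
\end{proof}

We process each block independently, with an algorithm that is $\eps_1$-private for such differences. The collection of all their outputs is then $(\eps/2,\delta/2)$-DP.

\section{A Constant-Factor Approximation: Proof of Theorem~\ref{thm:const}}\label{sec:const}
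Our basic static tool is the following lemma, proved in Appendix~\ref{ap:const}.

\begin{lemma}\label{lem:cover}
Let $X\subset\B$ be a multiset of at most $n$ points, $\rho\in[1/(4n),1]$ and $\theta\in[\alpha^{O(1)},1]$. Let $N(C,\rho)$ be the number of points of $X$ within distance $\rho$ of $C$. There is a $2\eps_0$-private polynomial-time mechanism $\Cover(X,\rho,\theta)$ that outputs a set $C'$ of $2k$ points of $\B$ such that, w.h.p., for every set $C$ of at most $2k$ points,
\[N(C',(1+\theta)\rho)\ge\frac\theta{16}N(C,\rho)-\tO\Big(\frac{kD}{\rho\,\eps_0}\Big).\]
\end{lemma}

Fix a block, and write $Q(t)$ for its content. We maintain a set $S\subset\B$ of \emph{anchors} that contains $0$. The \emph{scales} are the powers of two between $\rho_{\min}=2^{-\lceil\log_2n\rceil}$ and $1$. For $p\in\B$, let $s(p)$ be the nearest anchor and $\rho(p)$ the least scale that is at least $\|p-s(p)\|$. The \emph{group} of $p$ is $g=(s(p),\rho(p))$, and its \emph{weight} is $\rho(p)^z\le1$. Let $n_g(t)$ be the number of points of $Q(t)$ in group $g$. The total weight
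\[\Phi(Q,S)=\sum_{p\in Q}\rho(p)^z\]
can only decrease when points are deleted or anchors are added.

Algorithm~\ref{alg:block} has two parameters. The first, $\eps_0=\eps_1/\tO(1)$, is small enough for the privacy claim of Lemma~\ref{lem:block}. The second is a threshold $A\ge A_0$. The analysis produces finitely many error terms of the form $\tO(kD/\eps_0)$, and we choose $A_0=\tO(kD/\eps_1)$ so that each of them is at most $\eta A_0$. We take $A=A_0$ except in Section~\ref{sec:bb}.

\begin{algorithm}[H]
\caption{Processing one block}\label{alg:block}
Start with $S=\{0\}$. Epoch $e=0,1,\dots$ has budget $\Gamma=(1-\eta)^en$. It is \emph{regular} if $\Gamma>A$. The first other epoch is \emph{final}: it never ends and runs only step 4. An epoch that starts at time $t_0$ does the following, with $Q^0=Q(t_0)$.
\begin{enumerate}
\item For each scale $\rho>\rho_{\min}$, run $\Cover(X_\rho,\rho/4,1)$ on the points $X_\rho$ of $Q^0$ of scale $\rho$. Then add all outputs to $S$.
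\item Compute a summary of $Q^0$, by $\tO(1)$ calls to $\eps_0$-private mechanisms (see Section~\ref{sec:core}).
\item From time $t_0$ on, use \AT{} to wait until $\Phi(Q(t),S)\le(1-\eta)\Gamma$. When it fires, start the next epoch in the same time step.
\item Meanwhile, keep a counter $\hat n_g$ for each group, initially $n$. While $\hat n_g\ge1$, use \AT{} to wait until $n_g(t)\le(1-\eta)\hat n_g$, and then multiply $\hat n_g$ by $1-\eta$.
\end{enumerate}
\end{algorithm}

There are $O(\log(n)/\eta)$ epochs, hence $\tO(k)$ anchors and $G=\tO(k)$ groups. The \emph{current} epoch at time $t$ is the one running at the end of that step. The next lemma is proved in Appendix~\ref{ap:const}.

\begin{lemma}\label{lem:block}
Algorithm~\ref{alg:block} is $\eps_1$-private. W.h.p., at every time $t$ the current epoch satisfies:
\begin{enumerate}
\item[(a)] $\Phi(Q(t),S)\le\Phi(Q^0,S)\le\Gamma$;
\item[(b)] if it is regular, then $\Phi(Q(t),S)\ge(1-2\eta)\Gamma$ and $\Gamma\le32\opt(Q(t))$;
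\item[(c)] $n_g(t)\le\hat n_g\le(1+2\eta)n_g(t)+\eta A/G$ for every group $g$.
\end{enumerate}
\end{lemma}

The \emph{anchor sketch} puts weight $\hat n_g$ on the anchor of each group $g$. For a solution $C$ and $g=(s,\rho)$, let $d_g=\dist(s,C)\le3$. Put $Z=\sum_gn_g(t)d_g^z$, and let $\hat Z=\sum_g\hat n_gd_g^z$ be the cost of the anchor sketch. By (a), (c) and the triangle inequality,
\begin{equation}\label{eq:Z}
Z\le2\cost(Q(t),C)+2\Gamma,\qquad \cost(Q(t),C)\le2Z+2\Gamma,\qquad0\le\hat Z-Z\le2\eta Z+9\eta A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Skip step 2. At each time, run a non-private $O(1)$-approximation on the union of the anchor sketches of the active blocks. By (b), each block has $\Gamma\le32\opt(Q(t))+A$. The optima of the blocks sum to at most $\opt_t$, so the budgets sum to at most $32\opt_t+LA$. Summing~\eqref{eq:Z} over the blocks, for the optimal solution and for the output, bounds the cost by $O(\opt_t+LA)$.
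\end{proof}

\section{Private Coresets in High Dimensions: Proof of Theorem~\ref{thm:main}}\label{sec:core}
We now describe step 2 for a regular epoch. The proofs of Lemmas~\ref{lem:lift}, \ref{lem:net} and~\ref{lem:solve} are in Appendix~\ref{ap:core}.

\subsection{A Universe of Polynomial Size}
\begin{lemma}\label{lem:lift}
With $\tO(1)$ calls to $\eps_0$-private mechanisms, one can publish in polynomial time the following objects. For each group $g=(s,\rho)$, a set $U_g\subset\R^{d+1}$ that contains $s$ and lies within distance $\rho$ of it; and a map $\phi$ that sends each point of $\B$ to the set $U_g$ of its group. The disjoint union $U$ of the sets $U_g$ has size at most $n^{\alpha^{-O(1)}}$.

If $\Phi(Q^0,S)\le\Gamma$, then w.h.p.\ the following holds for every solution $C$. All points $p\in Q^0$, except for some of total weight $O(\eta)\Gamma$, satisfy
\[|\dist(p,C)-\dist(\phi(p),C)|\le4\eta\,\rho(p).\]
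\end{lemma}

We encode $Q^0$ by a distribution $\nu$ on $U$, which is never published. Each $p\in Q^0$ puts its weight on $\phi(p)$. If the total is less than $\Gamma$, we put the remainder on a fixed element of $U$. We then normalize. Adding a point raises only one probability, and by at most $1/\Gamma$. Hence, on every input,
\begin{equation}\label{eq:sens}
\text{$\nu$ has sensitivity at most $1/\Gamma<1/A$ in total variation distance.}
\end{equation}

Given a solution $C$, call a group $g=(s,\rho)$ \emph{near} if $d_g\le\rho/\alpha$. For a point $u$ of that group or of $U_g$, define
\[h_C(u)=\frac{\alpha}{3\rho^z}\big(\dist(u,C)^z-d_g^z\big)\ \text{ if $g$ is near},\qquad h_C(u)=0\ \text{ otherwise}.\]
Since $|\dist(u,C)-d_g|\le\rho$, we have $|h_C|\le1$ and
\begin{equation}\label{eq:split}
\dist(u,C)^z=(1\pm3\alpha)\,d_g^z+\frac3\alpha\,\rho^z\,h_C(u).
\end{equation}
Moreover, if two such points have distances to $C$ that differ by $\tau\rho$, their values of $h_C$ differ by at most $\frac23(1+\alpha)\tau\le\tau$.

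\begin{lemma}\label{lem:net}
There is a public family $\calH$ of functions $U\to[-1,1]$, with $\log|\calH|=\tO(k)$, that can be enumerated in time $e^{\tO(k)}\poly(d)$. It contains every $\pm1$-valued function that is constant on each $U_g$. Given a solution $C$, one can find in polynomial time an $h\in\calH$ with $\|h-h_C\|_\infty=O(\eta)$.
\end{lemma}

\subsection{From Samples to Coresets}
We identify a tuple $y\in U^m$ with its empirical distribution. Its \emph{sketch} $\Sk(y)$ spreads weight $\hat n_g$ over each $U_g$ in proportion to $y$. If $y(U_g)=0$, this weight goes to the anchor. The \emph{mismatch} of $y$ is
\[\mis(y)=\sum_{g=(s,\rho)}\big|y(U_g)-\hat n_g\rho^z/\Gamma\big|.\]
Both depend only on $y$ and on published values. We call $y$ \emph{faithful} if $|y(h)-\nu(h)|\le2\eta$ for all $h\in\calH$.

\begin{lemma}\label{lem:sketch}
Assume the conclusions of Lemmas~\ref{lem:block} and~\ref{lem:lift}, and let $C$ be a solution.
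\begin{enumerate}
\item[(a)] If the current epoch is regular, $\mis(y)\le7\eta$ and $|y(h_C)-\nu(h_C)|=O(\eta)$, then $\cost(\Sk(y),C)=(1\pm O(\alpha))\cost(Q(t),C)$. A faithful tuple satisfies both conditions on $y$, for every $C$.
\item[(b)] In the final epoch, the anchor sketch has cost $(1\pm O(\alpha))\cost(Q(t),C)\pm O(A/\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\nu_t$ put mass $\rho(p)^z/\Gamma$ on $\phi(p)$ for each $p\in Q(t)$. By Lemma~\ref{lem:block}, $\nu_t\le\nu$, and $\nu-\nu_t$ has mass at most $2\eta$. Together with Lemma~\ref{lem:lift}, this gives $\sum_{p\in Q(t)}\rho(p)^zh_C(p)=\Gamma(\nu(h_C)\pm O(\eta))$. Summing~\eqref{eq:split}, and using that $h_C$ vanishes at the anchors, we get
\begin{align*}
\cost(Q(t),C)&=(1\pm3\alpha)Z+\frac{3\Gamma}\alpha\big(\nu(h_C)\pm O(\eta)\big),\\
\cost(\Sk(y),C)&=(1\pm3\alpha)\hat Z+\frac{3\Gamma}\alpha\big(y(h_C)\pm\mis(y)\big).
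\end{align*}
By~\eqref{eq:Z} and $\eta=\alpha^2$, these differ by $O(\alpha)(Z+\Gamma)$. This is $O(\alpha)\cost(Q(t),C)$, since $\Gamma\le32\opt(Q(t))$.

If $y$ is faithful, the $\pm1$-valued functions of $\calH$ show that $\sum_g|y(U_g)-\nu(U_g)|\le2\eta$. Replacing $\nu$ by $\nu_t$ adds $2\eta$, and replacing $n_g(t)$ by $\hat n_g$ adds $3\eta$. So $\mis(y)\le7\eta$. The condition on $h_C$ follows from Lemma~\ref{lem:net}.

For (b), summing~\eqref{eq:split} gives $|\cost(Q(t),C)-Z|\le3\alpha Z+3\Gamma/\alpha$. We conclude with~\eqref{eq:Z} and $\Gamma\le A$.
\end{proof}

Sketches live in $\R^{d+1}$, while the centers must lie in $\R^d$. This makes no real difference.

\begin{lemma}\label{lem:solve}
A $w$-approximation algorithm $\calA$ for the Euclidean problem yields an algorithm $\calA'$ with the following guarantee. Its input is a weighted set $W\subset2\B\times[-1,1]$ whose size and total weight are polynomial. It makes $O(1)$ calls to $\calA$ on instances of polynomial size. With probability at least $0.9$, it returns a solution of cost at most $(1+O(\alpha))w\opt(W)+1$.
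\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In step 2, apply Lemma~\ref{lem:lift} and let $m=\Theta(\eta^{-2}\log|\calH|)=\tO(k)$. By Hoeffding's inequality, some $y\in U^m$ has $\max_{h\in\calH}|y(h)-\nu(h)|\le\eta$. By~\eqref{eq:sens}, this score has sensitivity $2/\Gamma$. We run the exponential mechanism over $U^m$, in time $e^{\tO(k)}\poly(d)$. Its error is $O(m\log|U|+\log T)/(\eps_0\Gamma)\le\eta$, so its output $y$ is faithful.

At time $t$, let $W_t$ be the union, over the active blocks, of $\Sk(y)$ for a block in a regular epoch and of the anchor sketch for a block in its final epoch. By Lemmas~\ref{lem:blocks} and~\ref{lem:sketch}, every solution $C$ satisfies
\[\cost(W_t,C)=(1\pm O(\alpha))\cost(P_t,C)\pm O(LA/\alpha).\]
Kumar, Sabharwal and Sen~\cite{KSS10} give a randomized $(1+\alpha)$-approximation for Euclidean $k$-means and $k$-median, in time $2^{(k/\alpha)^{O(1)}}$ times the input size. We apply Lemma~\ref{lem:solve} to it, make $O(\log T)$ runs on $W_t$, and output the solution that is cheapest on $W_t$. This is post-processing, and $LA/\alpha=\tO(LkD/\eps_1)$.
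\end{proof}

\section{Using Any Approximation Algorithm: Proof of Theorem~\ref{thm:bb}}\label{sec:bb}
The \emph{first layer} of the algorithm is Algorithm~\ref{alg:block}, where step 2 only applies Lemma~\ref{lem:lift}. It takes polynomial time and does not depend on what follows, so we fix its outputs for all times. The \emph{second layer} replaces the exponential mechanism. We first assume that expectations can be computed exactly; Appendix~\ref{ap:bb} removes this assumption.

In this section, $\Pi$ stands for factors of the form $(\log(T)/\alpha)^{O(1)}$. Let $N$ and $H$ be the a priori bounds on $|U|$ and $|\calH|$. With large enough constants, set
\begin{gather*}
m=\Theta(\eta^{-2}\log(HT))\le k\Pi,\qquad\xi=\eta/L,\qquad\zeta=\xi/8,\\
K=\Theta(\xi^{-2}\log T)\le\Pi,\qquad R=\Theta(m\zeta^{-2}\log(NT))\le k\Pi.
\end{gather*}

\subsection{Simulating Samples of the Data}
Each regular epoch that becomes current runs its own \emph{simulator}. A \emph{test} is a symmetric function $f:U^m\to[0,1]$. Tests may depend on private data.

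\begin{algorithm}[H]
\caption{Simulator for a hidden distribution $\nu$ on $U$}\label{alg:sim}
The hidden state is a vector $\omega$ of weights on $U$, initially all $1$. Let $Y=\omega/\|\omega\|_1$. The public state is a \emph{list} $\calL$ of $K$ independent tuples drawn from $Y^m$.

Given a test $f$, feed $\calL(f)-\nu^m(f)$ to \AT{}, where $\calL(f)$ is the average over the list. It is tuned to fire only on values at least $\xi/2$, and to pass only values at most $\xi$. If it fires, \emph{update} as follows.
\begin{enumerate}
\item Draw and publish a fresh tuple $y\sim Y^m$.
\item For $x\in U$, let $\psi_i(x)=\mathbb E\,f(y_1,\dots,y_{i-1},x,x_{i+1},\dots,x_m)$, where $x_{i+1},\dots,x_m\sim\nu$ are independent. Let $\psi=\frac1m\sum_{i=1}^m(\psi_i-\nu(\psi_i))$.
\item Multiply each $\omega(x)$ by $1-\zeta\psi(x)$, and start a new \AT{}.
\end{enumerate}
After $R$ updates, pass every test without reading the data.
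\end{algorithm}

Call an update \emph{justified} if its test satisfies $Y^m(f)-\nu^m(f)\ge\xi/4$.

\begin{lemma}\label{lem:sim}
W.h.p., a simulator does not make $R$ updates that are all justified.
\end{lemma}
\begin{proof}
We first bound the weights from below. Fix $y$ and $i$. The random variable $F=f(y_1,\dots,y_{i-1},x_i,\dots,x_m)$ is symmetric in $m-i+1$ independent samples of $\nu$, and $\mathbb E[F\mid x_l]=\psi_i(x_l)$ for each $l\ge i$. The variables $\psi_i(x_l)-\nu(\psi_i)$ are orthogonal projections of $F-\mathbb EF$ onto mutually orthogonal subspaces. By Bessel's inequality,
\[(m-i+1)\Var_\nu(\psi_i)\le\Var F\le1/4.\]
Hence $\nu(\psi^2)^{1/2}\le\frac1m\sum_{l=1}^m\frac1{2\sqrt l}\le m^{-1/2}$. We also have $\nu(\psi)=0$, $|\psi|\le1$, and $\ln(1-a)\ge-a-a^2$ for $|a|\le1/2$. So an update decreases $\nu(\ln\omega)$ by at most $\zeta^2/m$, as in the second-order analysis of~\cite{CMS07}. After $R$ updates,
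\[\|\omega\|_1\ge\exp(\nu(\ln\omega))\ge e^{-R\zeta^2/m}.\]

On the other hand, an update multiplies $\|\omega\|_1$ by $1-\zeta Y(\psi)$. The tuple $y$ is drawn after $f$ is fixed. Averaging over it, the sum telescopes:
\[\mathbb E_y\,Y(\psi)=\frac1m\sum_{i=1}^m\Big((Y^i\times\nu^{m-i})(f)-(Y^{i-1}\times\nu^{m-i+1})(f)\Big)=\frac{Y^m(f)-\nu^m(f)}m.\]
For a justified update this is at least $2\zeta/m$. Let $\mathcal J$ be the event that $R$ justified updates occur. By induction on the updates, the final weights satisfy $\mathbb E[\|\omega\|_1\mathbf 1_{\mathcal J}]\le Ne^{-2R\zeta^2/m}$. Comparing the two bounds gives $\Pr[\mathcal J]\le Ne^{-R\zeta^2/m}$.
\end{proof}

\subsection{Testing the Black Box}
At time $t$, number the active blocks that are in a regular epoch $1,\dots,J$, from oldest to youngest. Given one tuple per block, $\mathbf y=(y^1,\dots,y^J)$, let $\Sk(\mathbf y)$ be the union of their sketches and of the anchor sketches of the other active blocks. Call $\mathbf y$ \emph{admissible} if $\mis(y^j)\le7\eta$ for all $j$.

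For a threshold $\lambda$, let $F_\lambda(\mathbf y)=1$ if $\mathbf y$ is not admissible. Otherwise, let $F_\lambda(\mathbf y)$ be the probability that the solution $\calA'(\Sk(\mathbf y))$ has cost more than $\lambda$ on $\Sk(\mathbf y)$. The test $f_{j,\lambda}(y^j)$ is the expectation of $F_\lambda(\mathbf y)$ when $y^i$ is uniform in the list $\calL_i$ for $i<j$, and $y^i\sim\nu_i^m$ for $i>j$, independently. It is symmetric, because sketches depend only on empirical distributions. It does not read the data of older blocks, which is essential for privacy.

\begin{algorithm}[H]
\caption{The second layer at time $t$}\label{alg:bb}
Whenever a simulator is created or updated, it and the simulators of all younger active blocks redraw their lists, oldest first. After any update, restart from step 1.
\begin{enumerate}
\item Submit $f_{j,\lambda}$ to simulator $j$, for every $j$ and every power $\lambda$ of $1+\alpha$ between $1$ and $T^{O(1)}$.
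\item Repeat $O(\log T)$ times: pick each $y^j$ uniformly in $\calL_j$ and, if $\mathbf y$ is admissible, run $\calA'$ on $\Sk(\mathbf y)$. Keep the pair $(\mathbf y,C)$ with the least $\cost(\Sk(\mathbf y),C)$. If there is none, output $\{0\}$.
\item For each $j$, find $h_j\in\calH_j$ close to $h_C$ by Lemma~\ref{lem:net}. Submit the two tests $y\mapsto(1\pm y(h_j))/2$ to simulator $j$.
\item Output $C$.
\end{enumerate}
\end{algorithm}

Every restart uses up an update, so the total number of tests is $T^{O(1)}$.

\begin{lemma}\label{lem:utility}
W.h.p., the output at every time $t$ has cost at most $(1+O(\alpha))w\opt_t+O(LA/\alpha)$.
\end{lemma}
\begin{proof}
Consider a list at the moment it is drawn. Until it is redrawn, no older simulator draws a new list. So all tests $f_{j,\lambda}$ that it may face belong to a family of size $T^{O(1)}$ that is already determined. The tests of step 3 come from $\calH$, and their average over the list is an average of $Km$ independent samples. By Hoeffding's inequality, w.h.p.\ every test that the list faces has $|\calL(f)-Y^m(f)|\le\xi/4$. Also w.h.p., every tuple $y$ of the list has $|y(h)-Y(h)|\le\eta$ for all $h\in\calH$. Thus all updates are justified. By Lemma~\ref{lem:sim}, no simulator reaches $R$ updates, and so every test that passes has $\calL(f)-\nu^m(f)\le\xi$.

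Independent tuples $y^j\sim\nu_j^m$ are all faithful w.h.p. By Lemmas~\ref{lem:sketch} and~\ref{lem:solve}, there is therefore a threshold $\lambda\le(1+O(\alpha))w\opt_t+O(LA/\alpha)$ for which $\mathbb EF_\lambda\le0.2$ on such tuples. Let $\Psi_j$ be the expectation of $F_\lambda$ when the first $j$ tuples come from the lists and the others from the distributions $\nu_i^m$. Then $\Psi_0\le0.2$, and
\[\Psi_j-\Psi_{j-1}=\calL_j(f_{j,\lambda})-\nu_j^m(f_{j,\lambda}).\]
Whenever step 1 completes, we thus have $\Psi_J\le0.2+L\xi\le1/2$. So w.h.p.\ step 2 finds an admissible $\mathbf y$ with $\cost(\Sk(\mathbf y),C)\le\lambda$.

If step 3 completes too, the average of $y(h_j)$ over $\calL_j$ is within $2\xi$ of $\nu_j(h_j)$. All tuples of that list agree on $h_j$ up to $2\eta$. Hence $|y^j(h_C)-\nu_j(h_C)|=O(\eta)$, and Lemma~\ref{lem:sketch} gives $\cost(P_t,C)\le(1+O(\alpha))\lambda+O(LA/\alpha)$.
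\end{proof}

\begin{lemma}\label{lem:privacy}
For any outputs of the first layer, the second layer is $(\eps/4)$-DP if $A\ge k^4\Pi/\eps$. It is $(\eps/4,\delta/4)$-DP if $A\ge k^3\Pi\sqrt{\log(1/\delta)}/\eps$.
\end{lemma}
\begin{proof}
Fix the coins of step 2 of Algorithm~\ref{alg:bb}, and two neighboring streams. A \emph{transcript} consists of all published tuples and all answers of \AT{}. Given a transcript and a stream, every test and every distribution $Y$ is determined. So the probability of the transcript is a product, with one factor for each run of \AT{} and one factor $Y(x)$ for each published sample $x$.

The factors of a simulator depend on the data only through its own block and the younger blocks active at the same time. By Lemma~\ref{lem:blocks}, they are the same for both streams except in $2L^2$ blocks, that is, in at most $\Pi$ simulators. Consider one of those.

Each expectation that it computes involves at most $Lm$ samples from hidden distributions. By~\eqref{eq:sens}, it changes by at most $\gamma=Lm/A\le k\Pi/A$. So the queries have sensitivity $2\gamma$, and each of the at most $R$ runs of \AT{} has privacy loss $O(\gamma\log(T)/\xi)$. Over all these simulators, the runs lose at most $k^2\Pi/A$.

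Similarly, each $\psi(x)$ changes by at most $2\gamma$, each $\ln\omega(x)$ by at most $4R\zeta\gamma$, and each $\ln Y(x)$ by at most
\[\eps_2:=8R\zeta\gamma\le k^2\Pi/A.\]
During the life of a simulator, at most $L$ blocks can make it redraw its list, each at most $R+1$ times per epoch. So these simulators publish at most $M=k^2\Pi$ samples in total. The whole privacy loss is at most $k^2\Pi/A+M\eps_2\le k^4\Pi/A$, which proves the first claim.

For the second claim, condition on the transcript so far. The loss due to the next sample is at most $\eps_2$ in absolute value, and has expectation at most $2\eps_2^2$. By Azuma's inequality, with probability $1-\delta/4$ the samples lose $O(M\eps_2^2+\eps_2\sqrt{M\log(1/\delta)})$ in total. This is at most $\eps/8$ for the stated $A$, and so is the loss of the runs of \AT{}.
\end{proof}

Theorem~\ref{thm:bb} follows by taking $A$ to be $A_0$ plus the bound of Lemma~\ref{lem:privacy}, composing the two layers, and applying Lemma~\ref{lem:utility} and Appendix~\ref{ap:bb}.

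\section{Conclusion}
Up to polylogarithmic factors, continual observation with deletions does not increase the optimal additive error of private $k$-means and $k$-median, even at ratio $1+\alpha$. In polynomial time, we reach this error with a constant ratio, and we reach ratio $(1+\alpha)w^*$ with an extra term $k^4$ or $k^3$. Whether that term can be made linear in $k$ remains open, even for static data. The exact power of $\log T$ is open as well.

\appendix
\section{Missing Proofs for the Constant-Factor Approximation (Section~\ref{sec:const})}\label{ap:const}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\tau=\theta/10$, and let $C$ maximize $N(C,\rho)$. Projecting it onto $\B$, we may assume $C\subset\B$. Draw a Johnson--Lindenstrauss map $\pi$ into dimension $\hat d=O(\tau^{-2}\log T)$. W.h.p.\ it preserves all distances in $X\cup C\cup\{0\}$ up to a factor $1\pm\tau$. Let $F$ be the grid of side $\tau\rho/\hat d^{1/2}$ in $[-2,2]^{\hat d}$, so that $\log|F|=\tO(\log T)$. Say that $f\in F$ \emph{covers} $x$ if $\|\pi x-f\|\le(1+2\tau)\rho$. Rounding $\pi(C)$ to the grid gives $2k$ points that cover at least $N(C,\rho)$ points of $X$.

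\textbf{Selecting grid points.} We use the greedy algorithm of~\cite{GLMRT10} with the subsampling of~\cite{G24}. Keep each point of $X$ with probability $q=1-e^{-\eps_0}$. Then, $2k$ times, pick $f\in F$ with probability proportional to $2^{a(f)}$, where $a(f)$ is the number of kept points that $f$ newly covers.

Consider any outcome $f_1,\dots,f_{2k}$. An extra kept point doubles at most one numerator in its probability, and decreases no denominator. So an extra point of $X$ multiplies this probability by a factor in $[1-q,1+q]\subset[e^{-\eps_0},e^{\eps_0}]$. The selection is thus $\eps_0$-DP. Each point is covered by $\tau^{-O(\hat d)}=T^{O_\alpha(1)}$ grid points, and all other grid points have $a(f)=0$, so sampling takes polynomial time.

Let $b=k\log(|F|T)$. W.h.p., each pick is within $O(b/k)$ of the best one. By the usual greedy analysis, the number of kept points covered is at least $1-1/e$ times the optimum, minus $O(b)$. By Chernoff's bound, w.h.p.\ every set of $2k$ grid points that covers $a$ points of $X$ covers $(1\pm\frac14)qa\pm O(b)$ kept points. Hence $f_1,\dots,f_{2k}$ cover at least $N(C,\rho)/4-O(b/\eps_0)$ points of $X$.

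\textbf{Returning to $\R^d$.} Let $X_j$ be the points first covered by $f_j$, and $\mu_j$ their mean. Release each vector $(\sum_{x\in X_j}x,|X_j|)$ with error at most $\beta=O(D/\eps_0)$. The sets $X_j$ are disjoint, so this is $\eps_0$-private. Output the noisy means $c_j$, projected onto $\B$, with $c_j=0$ if the noisy count is not positive.

If $|X_j|\ge4\beta/(\tau\rho)$, then $\|c_j-\mu_j\|\le2\beta/(|X_j|-\beta)\le\tau\rho$. Moreover,
\[\sum_{x\in X_j}\|x-\mu_j\|^2=\frac1{2|X_j|}\sum_{x,x'\in X_j}\|x-x'\|^2\le\frac{1}{(1-\tau)^2}\sum_{x\in X_j}\|\pi x-f_j\|^2\le(1+4\tau)^2\rho^2|X_j|.\]
So the average distance from $X_j$ to $c_j$ is at most $(1+\theta/2)\rho$. By Markov's inequality, at least a $\theta/4$ fraction of $X_j$ is within $(1+\theta)\rho$ of $c_j$. The smaller sets $X_j$ contain at most $8k\beta/(\tau\rho)$ points in total, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
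Consider two streams that differ at each time by at most one copy of $x$. Given the earlier outputs, an epoch is a composition of $\tO(1)$ mechanisms in steps 1 and 2, one run of \AT{} in step 3, and the counters. Only the counter of the group of $x$ sees a difference, and it uses $O(\log(n)/\eta)$ runs. There are $\tO(1)$ epochs, so $\eps_0=\eps_1/\tO(1)$ suffices.

Let $S'$ be the set of anchors before step 1. We have $\Phi(Q^0,S')\le\Gamma$: this is trivial in epoch $0$, and otherwise it holds because step 3 of the previous epoch fired. This gives (a).

Let $\Delta=O(\log(T)/\eps_0)$ be the margin of \AT{}, with $\Delta\ge1$. A counter always satisfies $n_g(t)\le\hat n_g$ and $(1-\eta)\hat n_g\le n_g(t)+\Delta$. Since $2G\Delta\le\eta A$, this gives (c).

In a current regular epoch, step 3 has passed at time $t$, so $\Phi(Q(t),S)\ge(1-\eta)\Gamma-\Delta\ge(1-2\eta)\Gamma$. In particular, step 1 decreased $\Phi(Q^0,\cdot)$ by at most $2\eta\Gamma$.

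Now fix a solution $C$, and measure scales and weights with respect to $S'$. Call $p\in Q^0$ \emph{close} if $\rho(p)>\rho_{\min}$ and $\dist(p,C)\le\rho(p)/4$. A point of scale $\rho>\rho_{\min}$ that is within $\rho/2$ of a new anchor loses at least half of its weight. By Lemma~\ref{lem:cover} at each scale, the close points therefore have weight at most $64\eta\Gamma+\tO(kD/\eps_0)\le\Gamma/4$. The points of scale $\rho_{\min}$ have weight at most $1$. The remaining points of $Q(t)$ have weight at least $(1-2\eta)\Gamma-\Gamma/4-1\ge\Gamma/2$, and each pays at least $1/16$ of its weight in $C$. So $\cost(Q(t),C)\ge\Gamma/32$, which proves (b).
\end{proof}

\section{Missing Proofs for the Private Coresets (Section~\ref{sec:core})}\label{ap:core}
We use orthogonal matching pursuit. Let $x\in\B$, let $\calD$ be an ordered set of unit vectors, and let $\kappa>0$. Start with the subspace $V=\{0\}$. Write $x=\tilde x+r$, with $\tilde x\in V$ and \emph{residual} $r\perp V$. While some $v\in\calD$ has $|\langle r,v\rangle|\ge\kappa$, add the first such $v$ to $V$. Each step decreases $\|r\|^2$ by at least $\kappa^2$. So there are at most $\kappa^{-2}$ steps, even if $\calD$ grows along the way.

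\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\kappa=\eta^4/2$, $\theta=\eta^4/4$ and $I=\lceil1/(\kappa^2\theta\eta)\rceil$. Initially, $\calD$ consists of the directions $(s-s')/\|s-s'\|$ between distinct anchors. Each point $p$ runs the pursuit on $x=(p-s(p))/\rho(p)$. We then do $I$ rounds as follows.
\begin{enumerate}
\item For each scale, take the points of $Q^0$ of that scale with $\|r\|\ge\eta^2$. Run \Cover{} on their vectors $\hat r=r/\|r\|$, with radius $\sqrt{1-\eta^4}$ and parameter $\theta$.
\item Normalize the nonzero outputs, add them to $\calD$, and continue all pursuits.
\item Release, with Laplace noise, the weight $b_i$ of the points of $Q^0$ that made a step in this round.
\end{enumerate}
A residual depends only on its own point and on published values, so these are $\tO(1)$ calls to $\eps_0$-private mechanisms. We choose the round $i$ with the least noisy $b_i$, and use the subspaces and residuals from the \emph{start} of that round. Since $\sum_ib_i\le\Gamma/\kappa^2$, this round has $b_i\le\theta\eta\Gamma+O(\log(T)/\eps_0)$.

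\textbf{The universe.} For $p$ in group $(s,\rho)$, let $u=(s+\rho\tilde x,\rho\|r\|)\in\R^{d+1}$. We obtain $\phi(p)$ from $u$ by rounding $(\tilde x,\|r\|)$ to a fixed $\eta$-net of the unit ball of $V\times\R$ that contains $0$. Let $U_g$ be the set of results over all net points and all subspaces $V$ spanned by at most $\kappa^{-2}$ vectors of $\calD$. As $|\calD|=\tO(k^2)$, we have
\[|U|\le G\,(|\calD|+1)^{\kappa^{-2}}(3/\eta)^{\kappa^{-2}+1}\le n^{\alpha^{-O(1)}}.\]

\textbf{Few points are bad.} Fix a solution $C$. For $c\in C$, let $s_c$ be the nearest anchor, and write $c-s_c=\|c-s_c\|v_c$ with $\|v_c\|=1$. Call $p$ \emph{bad} if $|\langle r,v_c\rangle|\ge\eta^2$ for some $c\in C$. In that case $\|r\|\ge\eta^2$, and $\hat r$ is within $\sqrt{1-\eta^4}$ of one of the $2k$ points $\pm\eta^2v_c$.

Conversely, suppose that $\|r\|\ge\eta^2$ and that $\hat r$ is within $(1+\theta)\sqrt{1-\eta^4}\le\sqrt{1-\eta^4/2}$ of an output $c'$. Then $2\langle\hat r,c'\rangle\ge\|c'\|^2+\eta^4/2\ge\sqrt2\,\eta^2\|c'\|$. So $c'\ne0$ and $\langle r,c'/\|c'\|\rangle\ge\kappa$, and the point makes a step in round $i$. By Lemma~\ref{lem:cover}, the bad points have weight at most $16b_i/\theta+\tO(kD/\eps_0)=O(\eta)\Gamma$.

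\textbf{The other points keep their distances.} Let $p$ be in group $(s,\rho)$ and not bad, and let $c\in C$. We have $\|c-s_c\|\le\|c-s\|$ and $\|s_c-s\|\le2\|c-s\|$. The pursuit has stopped, and $\calD$ contains the directions between anchors. Therefore
\[|\langle r,c-s\rangle|\le\eta^2\|c-s_c\|+\kappa\|s_c-s\|\le2\eta^2\|c-s\|.\]
Since $r\perp\tilde x$,
\[\big|\,\|p-c\|^2-\|u-c\|^2\big|=2\rho\,|\langle r,c-s\rangle|\le4\eta^2\rho\|c-s\|.\]
If $\|c-s\|\le2\rho$, the two distances differ by at most $\sqrt8\,\eta\rho$. Otherwise $\|p-c\|\ge\|c-s\|/2$, and they differ by at most $8\eta^2\rho$. Rounding adds at most $\eta\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We lift the centers in the same way, using a second extra coordinate. Let $\tau=\alpha\eta$. Let $\calD'$ consist of the directions of the nonzero vectors $q-s$, for $(q,b)\in U$ and $s\in S$. For $c\in2\B$, let $s_c$ be the nearest anchor, and let $\rho_c$ be the least power of two that is at least $\max(\|c-s_c\|,\rho_{\min})$. Run the pursuit on $x=(c-s_c)/\rho_c$, with dictionary $\calD'$ and threshold $\tau^2$. Put $c^+=(s_c+\rho_c\tilde x,0,\rho_c\|r\|)\in\R^{d+2}$, and round $(\tilde x,\|r\|)$ to a $\tau$-net as before. There are $e^{\tO(1)}$ possible results.

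Let $u=(q,b)\in U_g$ with $g=(s,\rho)$, and let $a=\|u-c\|+\rho$. Then $\rho_c\le2\|c-s\|+\rho\le3a$ and $\|q-s_c\|\le\|u-c\|+\rho_c\le4a$. Before rounding,
\[\big|\,\|u-c^+\|^2-\|u-c\|^2\big|=2\rho_c|\langle r,q-s_c\rangle|\le24\tau^2a^2.\]
So after rounding, $\|u-c^+\|=\|u-c\|\pm O(\tau)a$. Taking the minimum over $c\in C$, with $C^+=\{c^+:c\in C\}$, gives
\[\dist(u,C^+)=\dist(u,C)\pm O(\tau)(\dist(u,C)+\rho).\]
In a near group, the distances to $C$ are at most $2\rho/\alpha$ and change by $O(\tau\rho/\alpha)$. This includes $d_g$, because $s\in U_g$. Replacing $C$ by $C^+$ in the formula for $h_C$, with the same near groups, thus changes it by $O(\tau/\alpha)=O(\eta)$.

Let $\calH$ contain these functions, truncated to $[-1,1]$, for every choice of at most $k$ rounded lifts and every set of groups declared near. Add the $2^G$ functions that equal $\pm1$ on each $U_g$. Then $\log|\calH|=O(G)+k\cdot\tO(1)=\tO(k)$.
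\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Round the weights down to multiples of an inverse polynomial, so that the cost of any solution changes by at most $1$. They can then be simulated by duplicating points. Let $M=\lceil k/\alpha^3\rceil$. Replace each point $(q,b)$ by the $M$ points $(q,be_i)\in\R^{d+M}$, each with a $1/M$ share of its weight. This does not change the cost of centers in $\R^d$. Run $\calA$ on this instance, repeating it $O(1)$ times if it is randomized. Drop the last $M$ coordinates of its centers, and project them onto $2\B$.

For a center $(c,v)$ returned by $\calA$, at most $\alpha^{-2}$ indices $i$ have $|v_i|>\alpha\|v\|$. For every other index,
\[\|be_i-v\|^2\ge b^2-2\alpha|b|\|v\|+\|v\|^2\ge(1-\alpha^2)b^2.\]
A $1-\alpha$ fraction of the indices satisfy this for all $k$ centers. So dropping the coordinates multiplies the cost by at most $(1-\alpha)^{-1}(1-\alpha^2)^{-1}$. The projection does not increase it, since every $q$ lies in $2\B$.
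\end{proof}

\section{Running Time of the Second Layer (Section~\ref{sec:bb})}\label{ap:bb}
It remains to implement the expectations in Algorithms~\ref{alg:sim} and~\ref{alg:bb}. There are polynomially many, and each is the mean of a $[0,1]$-valued variable that can be sampled in polynomial time. We replace them by empirical means, clipping $\psi$ to $[-1,1]$. For any polynomial $p$, polynomially many samples make all estimates accurate to $1/p$, except with probability $e^{-p}$.

Fix the stream, the outputs of the first layer, the coins of step 2 of Algorithm~\ref{alg:bb}, and a possible transcript. Recall that \AT{} compares each query, plus Laplace noise, with a threshold perturbed by Laplace noise. The probability of the transcript is therefore an average, over the threshold noises, of a product of polynomially many factors. Each factor is either a probability $Y(x)$, or a Laplace tail probability whose scale is at least an inverse polynomial.

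All queries lie in $[-1,1]$, and $Y(x)\ge e^{-4\zeta R}/N$. So with exact expectations, the transcript has probability at least $e^{-p_0}$ for a fixed polynomial $p_0$. Errors of size $1/p$ in the estimates change this probability by a factor $e^{\pm p_1/p}$, for another fixed polynomial $p_1$. Inaccurate estimates contribute at most $e^{-p}$.

For $p$ large enough, every transcript thus has the same probability as with exact expectations, up to a factor $e^{\pm\eps/8}$. The implemented second layer is therefore $(\eps/2,\delta/2)$-DP, with $\delta=0$ in the pure case. Its failure probability is at most twice that of Lemma~\ref{lem:utility}. This completes the proof of Theorem~\ref{thm:bb}.

\end{document}
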